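# Griffiths singularity in the unrestricted ±J Ising spin glass on strips of any width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak-field behavior of the ground state energy of the ±J Ising spin glass on a strip, tube or bar of any finite connected cross-section, at every concentration $0<x<1$ of antiferromagnetic bonds. There are exactly two possibilities. If the cross-section has an odd number of sites, all of even coordination, the leading nonlinear term is quadratic in the field. In every other case the magnetization has a nonzero limit $m_0$, and $E=E_0-m_0h-e^{-[h_0+o(1)]/h}$ with $0<h_0<\infty$. For the two-leg ladder with all eight transfer matrices we find $h_0(x)$ in closed form and show that the singular term is of exact order $he^{-h_0/h}$. At $x=1/2$, $\cosh(h_0/J)=2\sqrt5-3$.

## I. INTRODUCTION

Rare regions can make the free energy of a disordered magnet a nonanalytic function of the field. Griffiths established this for diluted ferromagnets [1]. For spin glasses, evidence has come from relaxation [2] and from the zeros of the partition function [3]. The form of the singularity is hard to obtain, because frustration obscures which spins move together.

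Quasi-one dimensional lattices are frustrated but can still be treated analytically. Derrida, Vannimenus and Pomeau [4] used a zero temperature transfer matrix to solve the ±J chain in a field and the three-leg tube in zero field. Zero-field energies of other strips were obtained in Ref. [5]. Hida [6] found even-odd oscillations in tubes and traced them to the absence of zero-energy domain walls when the number of legs is odd. With continuous couplings, the magnetization vanishes as a power of the field in chains [7,8] and strips [9].

The closest work is that of Izadi and Sepehrinia [10]. They kept two of the eight transfer matrices of the two-leg ladder and solved the resulting model at weak fields with integer $J/h$. They found a nonzero limiting magnetization and a term $e^{-h_0/h}$ in the energy. From a heuristic argument and numerical data they expected the same behavior in the full ladder, and they left wider systems open.

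In this paper we prove their prediction, for arbitrary real weak fields, and decide for every cross-section whether it holds. It holds for all open strips with at least two legs and for all even tubes. It fails for odd tubes. For the full ladder we also obtain the exact $h_0$ and the power of $h$ in the prefactor. Our method is to estimate the density of bonds broken by the field, which does not require the invariant measure of the transfer matrices.

## II. MODEL AND TRANSFER MATRIX FORMALISM

Let the cross-section be a connected graph $G$ with $W\ge2$ sites. A path gives an open strip and a ring gives a tube. The Hamiltonian is

$$\mathcal H=-\sum_{t,v}J^{\parallel}_{t,v}\sigma_{t-1,v}\sigma_{t,v}-\sum_{t,\langle vv'\rangle}J^{\perp}_{t,vv'}\sigma_{t,v}\sigma_{t,v'}-h\sum_{t,v}\sigma_{t,v}.\tag{1}$$

The couplings are independent, and equal $-J$ with probability $x\in(0,1)$ and $+J$ with probability $q=1-x$. Spins with the same $t$ form a column, and spins with the same $v$ form a leg. We call $G$ *exceptional* if $W$ is odd and every site has an even number of neighbors in $G$, and *ordinary* otherwise.

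Up to a constant, $\mathcal H=2JU-hM$, where $U$ is the number of unsatisfied bonds and $M$ is the sum of the spins. The *excess* of a configuration is its $U$ minus the smallest $U$ allowed by the same boundary conditions.

A cell consists of a column, its transverse bonds and the bonds joining it to the previous column. A *word* $w$ is a sequence of cells with specified couplings. Let $U_w(i,j)$ be the minimum of $U$ on $w$ when the column preceding $w$ is in state $i$ and its last column is in state $j$. These are the zero-field, zero temperature transfer matrices, and they multiply by the rule

$$U_{ww'}(i,j)=\min_l\,[U_w(i,l)+U_{w'}(l,j)].\tag{2}$$

The ground state energy per spin $E(h)$ of the infinite system exists by subadditivity and is concave. For $h>0$ write $m=-dE/dh$, $m_0=m(0^+)$, $n=J/h$ and

$$E(h)=E_0-m_0h-R(h).\tag{3}$$

We take $n$ irrational and $E$ differentiable at $h$. This omits countably many fields, to which the results extend by continuity of $E$ and monotonicity of $m$.

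Let $u$ be the mean excess per spin of the ground state in the field. Then $E=E_0+2Ju-hm$, so $(R/h)'=2Ju/h^2$. Since $R/h\to0$ as $h\to0$,

$$R=2h\int_n^\infty u\,dn',\qquad m-m_0=2nu+2\int_n^\infty u\,dn'.\tag{4}$$

Below, $c$ and $C$ are positive constants depending only on $G$ and $x$. The notation $f\asymp g$ means $cg\le f\le Cg$ for small $h$.

## III. ZERO TEMPERATURE LIMIT

We first construct a finite pattern of couplings that cuts the system into independent pieces at all small fields. This is a version, uniform in $h$, of the memory loss property of max-plus matrix products [11].

### A. Uniform columns

Call a column uniform if its spins are equal. Suppose that $0\le h<J/W$ and that all bonds among the columns $t-d,\dots,t+d$ are ferromagnetic, where $d=2W+1$. Then column $t$ is uniform in every ground state, whatever the states of columns $t\pm d$.

To see this, set all columns strictly between $t-d$ and $t+d$ to $+$. This does not lower $M$, and it leaves at most $2W$ unsatisfied bonds touching these columns. Each nonuniform column contains an unsatisfied bond, so a ground state has at most $2W$ nonuniform columns there.

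If column $t$ is nonuniform, it therefore lies in a run of $g\ge1$ nonuniform columns bounded by two uniform ones. If either bounding column is $+$, setting the run to $+$ lowers $U$ and raises $M$. If both are $-$, setting the run to $-$ lowers $U$ by at least $g$ and lowers $M$ by less than $2Wg$. In both cases the energy decreases, which is a contradiction.

### B. Cost of a domain wall

Put $D=2W+2$. A *zone* consists of columns $-D,\dots,D$ with ferromagnetic bonds, except for the following defect. Choose a set $\mathcal S$ of $\lfloor W/2\rfloor$ legs and make their bonds between columns 0 and 1 antiferromagnetic. Keep the two end columns uniform, and let $K$ be the minimum of $U$ for opposite ends minus the minimum for equal ends.

With equal ends, each leg in $\mathcal S$ carries an unsatisfied bond. With opposite ends, each leg outside $\mathcal S$ does. Configurations of uniform columns attain both bounds. Hence $K=0$ for even $W$ and $K=1$ for odd $W$.

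If $W$ is odd and $G$ is ordinary, we modify the defect to obtain $K=0$. Remove cycles from $G$ one at a time until a forest remains. The forest has an edge, because some site has odd coordination. Let $v$ be a leaf of the forest and $v'$ its neighbor there. The other edges at $v$ belong in pairs to some number $\rho$ of edge-disjoint cycles. In column 0, make antiferromagnetic the bond $vv'$ and one of the two bonds at $v$ in each of these cycles. Choose $\mathcal S$ to avoid $v$ and $v'$.

For equal ends, each of the following contains an unsatisfied bond: the legs in $\mathcal S$, the $\rho$ cycles, and the plaquette spanned by $vv'$ and columns $-1,0$. They share no bonds, so $U\ge(W+1)/2+\rho$. The uniform state attains this value.

For opposite ends, the legs outside $\mathcal S$ and the $\rho$ cycles give the same bound. It is attained by taking $+$ on columns $t\le0$, except for $\sigma_{0,v}=-1$, and $-$ on columns $t\ge1$.

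We thus have a zone with $K=0$ for every ordinary $G$, and a zone with $K=1$ for every exceptional $G$.

### C. Markers and blocks

The *marker* $\Pi$ is a word of $14D$ cells. It is ferromagnetic except for two zones, centered at distance $5D$ on either side of its middle column. The $8D+1$ columns within distance $4D$ of the middle form the core. By Sec. III A, the core columns and the end columns of both zones are uniform in every ground state.

Let $G$ be ordinary. Set the core to $+$ and refill the interiors of the zones so as to minimize $U$. Since $K=0$, this does not increase $U$, and the zones lose less than $8WD$ in magnetization. If the core contained both signs, $U$ falls by at least $W$. If it was entirely $-$, it gains $2W(8D+1)$ in magnetization. Therefore, for $0<h<J/(4D)$, the core is $+$ in every ground state. At $h=0$ it can be chosen to be $+$.

For any $G$, divide the system into consecutive segments of $14D$ cells. Each equals $\Pi$ independently, with probability $p_\Pi>0$. A *block* is the word between the middle columns of two successive marked segments. Blocks are independent and identically distributed, and their length $\Lambda$ has an exponential tail. The probability of a particular block is the product of the probabilities of its couplings. Angular brackets denote averages over blocks.

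## IV. GROUND STATE ENERGY AND MAGNETIZATION

### A. Ordinary cross-sections

Take a zero-field ground state. After a global reversal if necessary, the spins outside the cores and zone interiors of the marked segments have a nonnegative sum. Apply the replacement of Sec. III C in each marked segment. The result is still a zero-field ground state, and each marker contributes at least $W(4D+1)$ to $M$. Hence

$$m_0\ge\frac{4D+1}{14D}\,p_\Pi>0.\tag{5}$$

Now consider a word with both end columns fixed to $+$. Let $\Delta_k$ be the largest $M$ at excess at most $k$, minus the largest $M$ at zero excess. The ground state of the word has positive excess exactly when $\Delta_k>2kn$ for some $k\ge1$. We then call the word *unstable*.

At small $h$ all blocks have $+$ ends, so

$$u=\frac{\langle k\rangle}{W\langle\Lambda\rangle},\qquad k\le\frac{W\Lambda}{n},\tag{6}$$

where $k$ is the excess of the ground state of a block. The inequality follows from $\Delta_k\le2W\Lambda$. Only blocks with $\Lambda\ge n/W$ contribute, so $u\le Ce^{-cn}$.

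For a lower bound, consider a family of unstable words of common length $\ell$ and total probability $p$. Suppose that each begins with the right half of $\Pi$ and ends with its left half. Divide the system into intervals of length $\ell+14D$. With probability $p\,p_\Pi$, an interval consists of such a word with both markers completed, and it then carries excess at least one. Excesses of disjoint intervals add up to at most the total excess, so

$$u\ge c\,p/\ell.\tag{7}$$

Place between the two half markers a ferromagnetic stretch of length $\ell_1$, one layer of antiferromagnetic longitudinal bonds, and a second ferromagnetic stretch of length $\ell_1$. Because $K=0$, a zero-excess state has no unsatisfied bond between the zones. The two stretches are then opposite, and $M\le C$. Making both stretches $+$ costs excess $W$ and gives $M\ge2W\ell_1-C$. The word is therefore unstable for $\ell_1>n+C$, and Eq. (7) gives $u\ge ce^{-Cn}$.

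Appendix A shows that $n^{-1}\ln u$ converges. Together with these two bounds, this gives

$$\lim_{n\to\infty}\frac{\ln u}{n}=-\frac{h_0}{J},\qquad0<h_0<\infty.\tag{8}$$

### B. Exceptional cross-sections

The end columns of a block are now uniform, with signs $s$ and $s'$. Reversing an interior spin changes $U$ by an even number, while reversing the last column changes it by an odd number. The minima of $U$ for $s'=s$ and $s'=-s$ therefore differ by an odd number, as observed for tubes in Ref. [6]. They differ by at most one, since we may reverse everything to the right of a zone and refill that zone. So they differ by exactly one.

For block $b$, let $U_b$ be the smaller minimum, attained for $s'=\epsilon_bs$. Write the largest $M$ among these minimizers as $\mu_b+s\xi_b$. Inserting an antiferromagnetic layer between two markers gives a block with $\epsilon=-1$, so $\langle\epsilon\rangle<1$. Define

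$$\kappa=\frac{\langle\xi\rangle}{1-\langle\epsilon\rangle},\qquad\zeta_b=\xi_b+\kappa(\epsilon_b-1).\tag{9}$$

Then $\langle\zeta\rangle=0$. Moreover $\langle\zeta^2\rangle>0$. Indeed, the shortest block and the block with one additional ferromagnetic segment both have $\epsilon=1$, and their values of $\xi$ differ by $14DW$.

Let $F_b(s,s')$ be the maximum of $-2JU+hM+h\kappa(s'-s)$ on the block. The last term telescopes along the system. For $\Lambda_b\le\sqrt n$ and large $n$, the maximizer has zero excess for its given ends, so

$$F_b=-2JU_b+h\mu_b+hs\zeta_b-\big[2J+O(Jn^{-1/2})\big]\,\mathbf 1[s'\ne\epsilon_bs].\tag{10}$$

Longer blocks obey the same formula with an additive error $O(h\Lambda_b)$, whose mean is $O(e^{-c\sqrt n})$. Up to this error, the last two terms of Eq. (10) are bounded above and below by random field chains with constant wall cost $\Gamma=2J(1\mp Cn^{-1/2})$.

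The weak-field energy of such chains is known for independent centered fields [12]. We give a short derivation that includes the signs $\epsilon_b$. Consider the two optimal partial sums ending with $+$ and $-$ after block $b$, and let $X_b$ be their difference. Put $Y_b=X_{b-1}+2h\zeta_b$ and $\tau_b=\max(|Y_b|-\Gamma,0)$. The mean of the two partial sums increases by $\tau_b/2$, and $|X_b|=\min(|Y_b|,\Gamma)$. Hence

$$Y_b^2-X_b^2=2\Gamma\tau_b+\tau_b^2,\qquad\langle Y_b^2\rangle=\langle X_{b-1}^2\rangle+4h^2\langle\zeta^2\rangle.\tag{11}$$

Summing over $b$ shows that the long-run mean of $2\Gamma\tau_b+\tau_b^2$ is $4h^2\langle\zeta^2\rangle$. Since $\tau_b\le Ch\Lambda_b$, the term $\tau_b^2$ is a relative correction $O(n^{-1/2})$, apart from the exponentially rare long blocks. The gain per block is therefore $h^2\langle\zeta^2\rangle[1+O(n^{-1/2})]/(2J)$. We obtain

$$R=\tfrac12\chi h^2+O(h^{5/2}),\qquad\chi=\frac{\langle\zeta^2\rangle}{JW\langle\Lambda\rangle}>0,\tag{12}$$

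and $m_0=\langle\mu\rangle/(W\langle\Lambda\rangle)$.

## V. THE TWO-LEG LADDER

### A. Clusters

Let $W=2$ and $n>3$. We ignore the two ends of the ladder, whose contribution is not extensive. In a ground state no spin has two unsatisfied bonds, since reversing it would lower the energy. No three consecutive rungs are unsatisfied, since reversing three spins on one leg would do the same.

Wherever two consecutive rungs are unsatisfied, reverse their two upper spins. This leaves $U$ unchanged and changes $M$ by at most 4 for each pair. Call the resulting configuration $\hat\sigma$. In $\hat\sigma$, an unsatisfied rung is adjacent neither to another unsatisfied rung nor to an unsatisfied leg bond.

Call a plaquette a *hinge* if it has one unsatisfied leg bond, and a *wall* if it has two. Hinges are frustrated and walls are not. Every other frustrated plaquette is paired with a neighbor through an unsatisfied rung. Hinges and walls divide the ladder into *clusters*. Reversing a cluster leaves an adjoining hinge a hinge and removes an adjoining wall.

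Any change of spins within three consecutive clusters of $\hat\sigma$ satisfies

$$\delta M\le2n\,\delta U+20.\tag{13}$$

Indeed, the same change can be applied to the true ground state after reversing only those pairs, at most five, that form these clusters or the two adjoining ones. The resulting state cannot have lower energy.

A maximal run of $p$ frustrated plaquettes containing $j$ hinges has $(p+j)/2$ unsatisfied bonds. The minimum is $\lceil p/2\rceil$, and it can be attained in all runs at once [6]. The total excess is therefore

$$\sum_{\rm runs}\lfloor j/2\rfloor+2\times(\text{number of walls}).\tag{14}$$

### B. Magnetization of a cluster

Fix the spins on one rung and extend them so that all leg bonds are satisfied. Put $\eta=1$ for an unsatisfied rung and $\eta=0$ otherwise. The spins and $\eta$ form a Markov chain with eight states. We kill this *walk* when two consecutive rungs have $\eta=1$. Every cluster, read from either end, is an initial piece of such a walk.

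Let $S_t$ be the accumulated magnetization, and put $z=e^{2\theta}$. With the spin states ordered $++,+-,-+,--$, the transition matrix weighted by $e^{\theta S}$ is

$$\begin{pmatrix}TV_0&TV_1\\TV_0&0\end{pmatrix},\qquad T=\begin{pmatrix}q&x\\x&q\end{pmatrix}^{\otimes2},\tag{15}$$

where $V_0=\mathrm{diag}(qz,x,x,q/z)$ and $V_1=\mathrm{diag}(xz,q,q,x/z)$.

This matrix is irreducible. Its Perron eigenvalue is less than one at $\theta=0$ and diverges as $\theta\to\infty$. From now on, $\theta>0$ denotes a value at which it equals one. Eliminating the $\eta=1$ components of the Perron vector $\phi$ shows that

$$B=TV_0+TV_1TV_0\tag{16}$$

has spectral radius one. Appendix B shows that $\theta$ is unique and computes it.

The product of $e^{\theta S_t}$ and the component of $\phi$ at the current state, set to zero after killing, is a martingale. Stop it when $S_t$ first reaches $j\ge0$. The overshoot is at most 2, and killing occurs almost surely in finite time. Optional stopping, as in the Cramér–Lundberg estimate, then gives

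$$ce^{-\theta j}\le\Pr(\text{the walk reaches }j\text{ before being killed})\le Ce^{-\theta j}\tag{17}$$

from every initial state. The upper bound is trivially valid for $j<0$. By spin reversal, the same estimates hold for descending by $j$.

### C. Density of broken bonds

We first bound $u$ from above. Reversing the cluster on either side of a wall gives $\delta U\le-2$. By Eq. (13), both clusters have magnetization at least $2n-10$. They involve disjoint couplings, so by Eq. (17) the density of walls is at most $Ce^{-4\theta n}$.

The remaining part of Eq. (14) is at most the number of pairs of successive hinges lying in the same run. The cluster between two such hinges has odd length $\ell$, and its rungs alternate, $\eta=0,1,0,\dots,0$. Let $Q$ be its magnetization, and let $P_1$ and $P_2$ be those of the clusters on its left and right.

In the middle cluster, reverse the leg on which the left hinge is unsatisfied. This changes $Q$ into some $Q'$ with $|Q-Q'|\le2\ell$. If the right hinge is unsatisfied on the other leg, reverse the right cluster as well. Both hinges disappear and one more rung becomes unsatisfied, so $\delta U\le-1$. We may also reverse all three clusters together. Equation (13) gives

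$$P_1+Q+P_2\ge2n-20+|P_1+Q'\pm P_2|,\tag{18}$$

with the upper sign when the two hinges are on the same leg.

Fix the middle cluster. Bound $P_1$ and $P_2$ by the nonnegative maxima of the walks running outward from it, over all initial states. These maxima are independent of each other and of the couplings of the middle cluster.

For the lower sign, Eq. (18) requires

$$2P_1\ge2n-20-Q-Q',\qquad2P_2\ge2n-20-Q+Q'.$$

By Eq. (17), this has probability at most $Ce^{-\theta(2n-Q)}$.

For the upper sign, it requires $Q-Q'\ge2n-20$, so that $n\le\ell+10$. It also requires $P_1+P_2\ge2n-20-Q$, and this threshold is at most $4\ell$. Summing Eq. (17) over the value of the first maximum bounds the probability by $C\ell e^{-\theta(2n-Q)}$.

The sum over middle clusters of length $\ell$, weighted by their probability and by $e^{\theta Q}$, is

$$\mathbf 1^{\mathsf T}V_0\,(TV_1TV_0)^{(\ell-1)/2}\,\mathbf 1.$$

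This decays exponentially in $\ell$, because $TV_1TV_0$ is entrywise strictly smaller than $B$. Summing over $\ell$ gives $u\le Ce^{-2\theta n}$.

For the lower bound, begin at a frustrated plaquette with two unfrustrated neighbors. Start the walk on its right rung, with spins that satisfy this rung. Require the following events in succession:

1. The magnetization reaches $n+20$ before the walk is killed.
2. The next two rungs have $\eta=0,1$.
3. From there the magnetization descends by $n+20$ before the walk is killed.
4. The next four rungs have $\eta=0,0,1,1$.

A prescribed value of $\eta$ has conditional probability at least $\min(x,q)$. By the strong Markov property and Eq. (17), the whole event has probability at least $ce^{-2\theta n}$.

The last step produces a second isolated frustrated plaquette, and all runs between the two have even length. Intervals obtained from different starting plaquettes therefore do not overlap. Both isolated plaquettes are hinges of $\hat\sigma$.

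Suppose the interval between them contributes nothing to Eq. (14). It is then a single cluster, equal to the walk up to reversal. The parts on either side of the unsatisfied rung of step 2 have magnetizations of opposite sign, each of size at least $n+16$. Reverse one spin of that rung. This creates two hinges and gives $\delta U=1$. Orienting both parts along the field then gives $\delta M\ge2n+28$, which contradicts Eq. (13).

Each such interval therefore carries excess at least one. We conclude that

$$u\asymp e^{-2\theta n},\qquad h_0=2\theta J.\tag{19}$$

### D. The restricted ladder

The argument also covers the model of Ref. [10], in which the three couplings of a cell are equal. Section V A holds for arbitrary couplings, and the three clusters in Sec. V C still involve different cells.

The walk now preserves the relative orientation of its two spins. Antiparallel walks carry no magnetization. Parallel walks form an irreducible chain with four states, and in either direction the condition on the Perron eigenvalue is

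$$(1-qz)(1-q/z)=x^2q^2.\tag{20}$$

Alternating clusters have bounded magnetization and probability of order $(xq)^{\ell/2}$. For the lower bound we start with parallel spins. Thus Eq. (19) holds here too, with $\cosh(h_0/J)=(1+q^2-x^2q^2)/(2q)$. With $z=\lambda^2$, Eq. (20) is the characteristic equation of Ref. [10], which provides an independent check on the walk.

## VI. RESULTS AND DISCUSSION

For every ordinary cross-section and every $0<x<1$, Eqs. (4), (5) and (8) give

$$E=E_0-m_0h-e^{-[h_0+o(1)]/h},\qquad m=m_0+e^{-[h_0+o(1)]/h},\tag{21}$$

with $m_0>0$ and $0<h_0<\infty$. The nonlinear term is strictly positive in magnitude and smaller than every power of $h$, so it is an essential singularity. This class contains all open strips with $W\ge2$, all even tubes, and all cubic bars with open transverse boundaries.

For every exceptional cross-section, Eq. (12) and concavity give instead

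$$E=E_0-m_0h-\tfrac12\chi h^2+O(h^{5/2}),\qquad m=m_0+\chi h+o(h),\tag{22}$$

with $0<\chi<\infty$. This class contains the odd tubes, including the three-leg tube of Ref. [4], and transversely periodic cubic bars with both sides odd. Rare ferromagnetic regions occur in these systems too. Without zero-energy walls, however, typical fluctuations of the magnetization dominate them.

For the unrestricted two-leg ladder, Eqs. (4) and (19) give the sharper statement

$$E_0-m_0h-E\asymp h\,e^{-h_0/h},\qquad m-m_0\asymp\frac Jh\,e^{-h_0/h},\tag{23}$$

where

$$\cosh\frac{h_0}{J}=\frac{\sqrt{(2\alpha+\beta)^2+4\alpha\gamma}-\beta}{2\alpha}.\tag{24}$$

With $r=1-2x$ and $a=q^2+x^2$, the coefficients are

$$\begin{aligned}
\alpha&=4q^5x\,(q^2+2x^2+4q^2x^2),\\
\beta&=2q^2\big[q+2x^2a-qxr(1+2qa+2x^2ra)+q^2x^2r^3(1+qr)\big],\\
\gamma&=2qx\,\big(1-\tfrac52qx+8q^3x^3\big)(1-qr-qxr^2).
\end{aligned}\tag{25}$$

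At $x=1/2$ they equal $1/16$, $3/8$ and $1/4$, so

$$h_0=J\,\mathrm{arccosh}(2\sqrt5-3)\approx0.937\,J.\tag{26}$$

In the two pure limits, $h_0\simeq2xJ$ as $x\to0$ and $h_0\simeq-J\ln(1-x)$ as $x\to1$.

The derivation identifies rare regions that produce this singularity. They are clusters made of two oppositely magnetized parts, each with magnetization about $J/h$. The field separates the parts at the price of one bond. Both parts are needed, which explains the factor 2 in $h_0=2\theta J$.

By Sec. V D, Eq. (23) holds for the restricted ladder as well. This confirms the exponential found in Ref. [10] but changes its prefactors. The energy has a prefactor of order $h$ rather than a constant, and the magnetization has one of order $1/h$ rather than $1/h^2$.

In conclusion, the leading weak-field singularity of a quasi-one dimensional ±J spin glass at zero temperature is decided by a parity condition on its cross-section. We have not found closed forms for $m_0$, for $\chi$, or for $h_0$ beyond two legs. The amplitudes in Eq. (23) are bounded but not computed.

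## APPENDIX A: EXISTENCE OF THE RATE

We show that an unstable block at field $J/n$ can be dilated into words that are unstable at a field about $N$ times smaller, with about the $N$th power of the probability. Repeating idempotent factors in this way is a technique from the theory of distance automata [13].

**Factorization.** The entries of $U_w$ are integers whose differences are bounded independently of $w$. Modulo additive constants, these matrices therefore form a finite semigroup $\Sigma$ under Eq. (2). We call the image of a word in $\Sigma$ its class.

We use Justin's extension of van der Waerden's theorem [14], in the following form. For every $k$ there is an $\ell$ such that any sequence of $\ell$ elements of $\Sigma$ contains $k$ consecutive factors of equal length whose products are the same idempotent.

Here is a short proof. Take $\ell=\ell_0^{|\Sigma|}$ with $\ell_0$ large, and split the sequence into $\ell_0$ equal parts. If one part generates a larger two-sided ideal than the whole, pass to that part and repeat. This stops at an interval in which all products of consecutive parts generate the same ideal. Color each interior cut by the products $(p,p')$ to its left and right. Van der Waerden's theorem gives $k+1$ equally spaced cuts of one color. Any two products $f,f'$ between successive cuts of this progression leave $p$ fixed on right multiplication and $p'$ fixed on left multiplication. In a finite semigroup, equality of the ideals then implies that $f$ is a left multiple of $p$ and $f'$ is a right multiple of $p'$. Hence $f=ff'=f'$, as required.

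Fix an integer $\nu\ge2$ and take $k=\nu^2$. Cut a long word into $\ell$ equal parts and a remainder shorter than $\ell$. We obtain a *group* of $\nu^2$ consecutive pieces of equal length and equal idempotent class, covering at least a fraction $1/(2\ell)$ of the word. Repeat on the uncovered portions a bounded number of times.

Every sufficiently long block thus splits into at most $C_\nu$ groups and leftover words of total length at most $\Lambda/\nu$. We keep the two half markers among the leftovers. Divide each group into $\nu$ *chunks* of $\nu$ pieces.

**Chunks.** Consider a group whose pieces have length $\lambda$. Normalize its idempotent matrix so that $f(i,j)=\min_l[f(i,l)+f(l,j)]$. Its entries are integers, and every closed sequence of states has nonnegative total cost.

Write $i\sim j$ if $f(i,j)+f(j,i)=0$. This is an equivalence relation on the states with $f(i,i)=0$. Within an equivalence class, $f(i,j)+f(j,l)=f(i,l)$. All states on a closed sequence of zero cost are equivalent. In particular, a minimizer of $U$ between equivalent states stays in their class at every boundary between pieces.

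For a chunk $\omega$, let $M_\omega(i,j)$ be the largest magnetization among minimizers of $U$ with ends $i,j$. Changing the ends within one equivalence class changes $M_\omega$ by at most $4W\lambda$, because only the first and last pieces need to be replaced.

Let $\Omega$ be a concatenation of $N$ chunks with the same piece length, piece class and matrix $M_\omega$ as $\omega$. It has the same class as $\omega$, and the preceding observations give

$$|M_\Omega(i,j)-NM_\omega(i,j)|\le\begin{cases}4NW\lambda,&i\sim j,\\2NW\nu\lambda,&\text{for all }i,j.\end{cases}\tag{A1}$$

In a configuration of excess at most $k$, at most $k$ chunks of a group fail to minimize $U$ between their ends. Also, at most $2^W(k+1)$ chunks have inequivalent ends. To see this, decompose the sequence of end states into a simple path and simple cycles, each with at most $2^W$ steps. The path costs at least the minimum for the whole group. So at most $k$ cycles have positive cost, and the others contain only equivalent states. The same count applies when each $\omega$ is replaced by an $\Omega$.

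**Dilation.** Fix $A$ and take an unstable block $w$ with $\Lambda\le An$. Then $\Delta_k(w)>2kn$ for some $1\le k\le WA$. Form $\tilde w$ by replacing every chunk $\omega$ by a word $\Omega$ as above, keeping the leftovers.

A configuration of either word defines one of the other. We keep the leftovers and the states at the ends of each $\omega$ or $\Omega$, and fill in with the configurations defining $M_\Omega$ or $M_\omega$. The excess does not increase.

Apply this map to the configuration of $w$ that defines $\Delta_k$, and in the opposite direction to the zero-excess configuration of $\tilde w$ with largest $M$. Use the first line of Eq. (A1) on all but the boundedly many chunks counted above, and the second line on those. The error per group is $O(N\nu\lambda)$, whereas the group has length $\nu^2\lambda$. The leftovers add $O(N\Lambda/\nu)$. Therefore

$$\Delta_k(\tilde w)\ge N\big[\Delta_k(w)-C_An/\nu\big]>2kNn\,(1-C_A/\nu),\tag{A2}$$

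where $C_A$ does not depend on $\nu$, $n$ or $N$. For $\nu>C_A$, every such $\tilde w$ is unstable at all $n'\le Nn(1-C_A/\nu)$.

**Probability.** Since $u\ge ce^{-Cn}$, we can fix $A$ so that blocks longer than $An$ contribute less than half of Eq. (6) for large $n$. Unstable blocks with $\Lambda\le An$ then have total probability at least $cu$.

Assign to each of them a type, consisting of the lengths of its leftovers and pieces, the classes of its pieces, and the matrices $M_\omega$. For fixed $\nu$ there are at most $n^{C_\nu}$ types, after enlarging $C_\nu$. Some type therefore has probability at least $cu\,n^{-C_\nu}$. This probability is at most $\prod_\omega\pi_\omega$, where $\pi_\omega$ is the probability that a random word of the length of $\omega$ has the piece class and matrix $M_\omega$ of that chunk.

Fix one unstable block $w$ of this type. Its dilations have a common length $O(N)$ and total probability $c_w\prod_\omega\pi_\omega^N$, with $c_w>0$ independent of $N$. For each large $n'$, choose the smallest $N$ with $n'\le Nn(1-C_A/\nu)$. Equation (7) yields

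$$\liminf_{n'\to\infty}\frac{\ln u(n')}{n'}\ge\frac{\ln u(n)-C_\nu\ln n-C}{n\,(1-C_A/\nu)}.\tag{A3}$$

Let $n\to\infty$ along a sequence realizing the upper limit of $n^{-1}\ln u$, and then let $\nu\to\infty$. The lower and upper limits coincide, which proves Eq. (8).

## APPENDIX B: THE CHARACTERISTIC EQUATION

The Perron vector of $B$ is symmetric under exchange of the legs. In that sector we use the basis $(1+\sigma_1\sigma_2)/2$, $(\sigma_1+\sigma_2)/2$, $(1-\sigma_1\sigma_2)/2$. With $y=\cosh2\theta$, $s=\sinh2\theta$ and $b=2qx$,

$$T=\begin{pmatrix}a&0&b\\0&r&0\\b&0&a\end{pmatrix},\quad V_0=\begin{pmatrix}qy&qs&0\\qs&qy&0\\0&0&x\end{pmatrix},\quad V_1=\begin{pmatrix}xy&xs&0\\xs&xy&0\\0&0&q\end{pmatrix}.\tag{B1}$$

Then $B=ZV_0$, where

$$Z=T+TV_1T=\begin{pmatrix}a+xya^2+qb^2&xsra&b+ab(xy+q)\\xsra&r+xyr^2&xsrb\\b+ab(xy+q)&xsrb&a+xyb^2+qa^2\end{pmatrix}.\tag{B2}$$

Let $I_2$ be the sum of the principal $2\times2$ minors of $B$. Using $s^2=y^2-1$, $a+r=2q^2$ and $a^2-b^2=r^2$, we find, up to terms independent of $y$,

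$$\begin{aligned}
\operatorname{tr}B&=4q^5x\,y^2+2q^2(q+2x^2a)\,y,\\
I_2&=4q^5x^2r(1+qr)\,y^2+2q^3xr(1+2qa+2x^2ra)\,y,\\
\det B&=2q^4x^2r^3(1+qr)\,y.
\end{aligned}\tag{B3}$$

At $y=1$ the matrix $1-B$ splits into blocks of sizes one and two. Their determinants are $1-qr-qxr^2$ and $b(1-5b/4+b^3)$, whose product is $\gamma$. Since $1-xr(1+qr)=q^2+2x^2+4q^2x^2$, we obtain

$$\det(1-B)=1-\operatorname{tr}B+I_2-\det B=\gamma-\beta(y-1)-\alpha(y^2-1),\tag{B4}$$

with the coefficients of Eq. (25). Both $\alpha$ and $\gamma$ are positive for $0<x<1$, so there is exactly one root with $y>1$. Because $h_0=2\theta J$, this root is Eq. (24).
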